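\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\K}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\cinf}{\widehat{\cC}_{\infty}}
\newcommand{\hM}{\widehat{\cM}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Calk}{\mathrm{Calk}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}

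\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
A theorem of Gao says that a weak smooth Calabi--Yau structure of dimension $n$ on an
$A_\infty$-category induces a weak proper Calabi--Yau structure of dimension $n-1$ on its
categorical formal punctured neighborhood of infinity. We give a short proof. The residue is a
two-term formula in the trace of the Calkin category, the Leibniz rule shows that it is closed, and
its nondegeneracy is read off from one long exact sequence. The same formula lifts to cyclic
homology. This gives strong proper Calabi--Yau structures on Rabinowitz Fukaya categories, as
conjectured by Gao, and on singularity categories of proper Gorenstein schemes with trivial
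canonical bundle.
\end{abstract}

\title{Categorical residues from the Calkin trace}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rabinowitz Fukaya categories}

Ganatra, Gao and Venkatesh \cite{GGV} attach to a Liouville manifold $X$ an $A_\infty$-category
$\RW(X)$, which is related to the wrapped Fukaya category $\cW(X)$ much as the boundary of a
manifold is related to its interior. One therefore expects a Poincar\'e duality on $\RW(X)$. Its
morphism spaces are usually infinite-dimensional, and Gao \cite{Gao} formulates the duality as
follows.

\begin{defn}\label{def:proper}
A \emph{weak proper Calabi--Yau structure} of dimension $d$ on an $A_\infty$-category $\cE$ over a
field $\K$ is a chain map $\phi\colon\CC_*(\cE)\to\K[-d]$ on Hochschild chains such that the pairings
\[
H^i\cE(Y,X)\otimes H^{d-i}\cE(X,Y)\to\K,\qquad x\otimes y\mapsto\phi(xy),
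\]
have zero left and right kernels. No finiteness is required of $\cE$. A \emph{strong} structure is an
extension of such a $\phi$ to a chain map on the homotopy orbit complex $\CC_*(\cE)_{hS^1}$.
\end{defn}

\begin{thm}\label{thm:rw}
Let $X$ be a nondegenerate Liouville manifold of dimension $2n$ with $c_1(X)=0$. Over any field,
$\RW(X)$ has a strong proper Calabi--Yau structure of dimension $n-1$.
\end{thm}

The weak form of this statement is \cite[Theorem 1.2]{Gao}, and the lift to a strong structure is
\cite[Conjecture 1.5]{Gao}. Duality on cohomology was obtained earlier by Bae, Jeong and Kim
\cite{BJK} when wrapped Floer cohomology is finite-dimensional in each degree.

\subsection{Singularity categories}

The same algebra applies to the dg enhancement $\cD^b_{sg}(X)$ of Orlov's singularity category
\cite{Orlov}.

\begin{thm}\label{thm:sing}
Let $X$ be a proper Gorenstein scheme of dimension $n$ over a perfect field, with trivial canonical
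bundle. Then $\cD^b_{sg}(X)$ has a strong proper Calabi--Yau structure of dimension $n-1$.
\end{thm}

The weak form is the result of \cite[\S4]{Gao}. Strong structures on the singularity categories of
symmetric orders with isolated singularities are constructed in \cite{HL}.

\subsection{The residue}

Both examples are instances of a construction of Efimov \cite{Efimov}. Let $\Calk$ be the dg quotient
of complexes by perfect complexes. The \emph{categorical formal punctured neighborhood of infinity}
$\cinf$ of an $A_\infty$-category $\cC$ is the essential image of the Yoneda functor
$\cC\to\Fun(\cC^{op},\Calk)$. Our main purpose is to give a short proof of the following result,
which is \cite[Theorem 1.7]{Gao}.

\begin{thm}\label{thm:main}
Let $\cC$ be a smooth $A_\infty$-category over a field, with a weak smooth Calabi--Yau structure
$\sigma$ of dimension $n$. Then the residue $\res\colon\CC_*(\cinf)\to\K[1-n]$ associated with
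$\sigma$ is a weak proper Calabi--Yau structure of dimension $n-1$ on $\cinf$.
\end{thm}

With a few more lines, the proof also gives the cyclic version.

\begin{thm}\label{thm:strong}
A lift of $\sigma$ to a strong smooth Calabi--Yau structure determines a lift of $\res$ to a strong
proper Calabi--Yau structure.
\end{thm}

The proof of Theorem \ref{thm:main} has three steps.
\begin{enumerate}
\item The category $\Calk$ has a strict trace. A trace on any dg category $\cD$, together with a
Hochschild cycle of $\cA$, gives a Hochschild cocycle on $\Fun(\cA,\cD)$ by the two-term formula
\eqref{eq:res}. This defines the residue.
\item Morphisms in $\cinf$ form the cone of an inclusion $\cI\subset\cM$, where $\cM$ consists of
pre-morphisms of Yoneda modules and $\cI$ of those with values of finite rank. The Calabi--Yau
condition says that the residue identifies $H^*\cI$ with the full linear dual of $H^{n-*}\cM$.
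\item The long exact sequence of the cone then gives nondegeneracy.
\end{enumerate}

The argument in \cite{Gao} passes through multimodules, products on Hochschild complexes with
varying coefficients, two layers of ``canonical pairing systems'', and a homotopy inverse of a
collapse map. None of these is needed here, and we use no result of that paper. Our residue induces
the same pairing as Gao's. Its second term supplies a homotopy that is missing from the chain-level
construction in \cite{Gao}; see Remark \ref{rem:compare}. Steps (2) and (3) prove the nondegeneracy
of the pairing, which is asserted in \cite[\S3.4]{Gao}.

The ingredients have the following sources. Residues were expressed as traces of finite-rank
operators by Tate \cite{Tate}, and Efimov \cite[\S10.1]{Efimov} sketched how the evaluation functor to
$\Calk$ produces residue maps. Pairing a smooth Calabi--Yau class with an evaluation functor is how
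Brav and Dyckerhoff \cite[Theorem 3.1]{BD} obtain Calabi--Yau structures on proper objects. The
calculus of \S\ref{sec:marked} is Quillen's \cite{Quillen}, written for $A_\infty$-categories, and
Lemma \ref{lem:vdb} is Van den Bergh duality \cite{VdB}. Step (3) imitates the passage from Lefschetz
duality on a manifold to Poincar\'e duality on its boundary. Versions of that passage for quotient
categories appear in \cite{Amiot,KL,HL}. The criterion of \cite[Theorem A]{HL} assumes that morphism
complexes are reflexive, which we cannot assume; compare \cite[\S3]{GG}.

\subsection*{Overview of the paper}

Section \ref{sec:algebra} constructs the cocycle on a functor category and recalls smooth
Calabi--Yau structures. Section \ref{sec:infinity} proves Theorems \ref{thm:main} and
\ref{thm:strong}. Section \ref{sec:applications} deduces Theorems \ref{thm:rw} and \ref{thm:sing}.

\section{Homological algebra of $A_\infty$-functors}\label{sec:algebra}

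We work over a field $\K$ of any characteristic. Categories are $\mathbb Z$-graded and
cohomologically unital, as are Yoneda modules and the bimodules we consider. All complexes,
including Hochschild chains, are graded cohomologically, and $(-)^\vee$ is the graded linear dual.
Tensors are permuted, and maps are applied to them, according to the Koszul rule.

\subsection{Words, functors and modules}

Let $\cA$ be an $A_\infty$-category. A \emph{letter} is a homogeneous element of a shifted morphism
space $\cA(X,Y)[1]$. A \emph{word} is a tensor $c_1\cdots c_k$ of composable letters, written in
the order of composition; each object has an empty word $\varnothing$. Let $W(X,Y)$ be the span of
the words from $X$ to $Y$, and let $\Delta$ be deconcatenation, with empty factors allowed. The
$A_\infty$-operations are maps of degree $1$ from nonempty words to letters. Applying them to all
nonempty subwords gives the bar differential $\beta$, a coderivation of $W$.

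Let $\cD$ be a dg category with differential $d$ and composition $m$, and let $F,G$ be maps from
the objects of $\cA$ to those of $\cD$. A \emph{cochain} from $F$ to $G$ is a family of linear maps
$f\colon W(X,Y)\to\cD(FX,GY)$ of some common degree $|f|$. Cochains form a dg category under
\begin{equation}\label{eq:conv}
fg=m(f\otimes g)\Delta,\qquad \delta f=d\circ f-(-1)^{|f|}f\circ\beta .
\end{equation}
An $A_\infty$-functor $\cA\to\cD$ is such a map $F$ together with a cochain $\theta_F$ of degree $1$
from $F$ to $F$ that vanishes on empty words and satisfies $\delta\theta_F+\theta_F\theta_F=0$. The
dg category $\Fun(\cA,\cD)$ has these as objects. Its morphisms from $F$ to $G$ are the cochains,
with the product \eqref{eq:conv} and the differential
\begin{equation}\label{eq:D}
Df=\delta f+\theta_Gf-(-1)^{|f|}f\theta_F .
\end{equation}

Write $\Ch$ for the dg category of complexes, $\cM=\Fun(\cA,\Ch)$ for the dg category of left
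modules, and $\cY_Y=\cA(Y,-)$. Let $e\in\cA(Y,Y)$ be a cocycle representing the identity. The Yoneda
lemma \cite[\S2g]{Seidel} says that, for a cohomologically unital left module $M$ and right module
$Q$, the maps
\begin{equation}\label{eq:yoneda}
\cM(\cY_Y,M)\to M(Y),\quad a\mapsto a(\varnothing)(e),
\qquad
Q(Y)\to Q\otimes_{\cA}\cY_Y,\quad q\mapsto q\otimes e,
\end{equation}
are quasi-isomorphisms. Here $\otimes_\cA$ is the two-sided bar construction. The second statement
follows from the first by taking linear duals and $M=Q^\vee$.

\subsection{Marked words}\label{sec:marked}

A \emph{marked word} is a word with one distinguished letter, which we underline. Marked words span
$\dot W=W\otimes\cA[1]\otimes W$. The differential $\beta$ acts on $\dot W$, the output of an
operation being marked when one of its inputs is. Cutting to the left or to the right of the mark
gives chain maps $\Delta_l\colon\dot W\to W\otimes\dot W$ and $\Delta_r\colon\dot W\to\dot W\otimes W$,
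which make $\dot W$ a bicomodule. The map $\pi\colon\dot W\to W$ that forgets the mark satisfies
\begin{equation}\label{eq:pi}
\pi\beta=\beta\pi,\qquad \Delta\pi=(\pi\otimes\id)\Delta_r+(\id\otimes\pi)\Delta_l .
\end{equation}

The Hochschild complex $\CC_*(\cA)$ is spanned by cyclically composable words
$\underline{c_0}c_1\cdots c_k$, of degree $1+\sum|c_i|$, which we picture on a circle. Its
differential $b$ applies the $A_\infty$-operations to all nonempty arcs. Let
$\natural\colon\CC_*(\cA)\to\bigoplus_X\dot W(X,X)$ cut the circle open in all $k+1$ ways; in other
words, it sums the cyclic rotations. Then
\begin{equation}\label{eq:natural}
\beta\natural=\natural b,\qquad \Delta_l\natural=\mathrm{flip}\circ\Delta_r\natural .
\end{equation}
Indeed, both sides of the first identity sum over a nonempty arc and a cut that is not interior to
it. Both sides of the second sum over the divisions of the circle into an arc containing the mark
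and a complementary, possibly empty, arc. In each case the sign is the Koszul sign of the
rearrangement.

A \emph{marked cochain} $\omega$ is defined like a cochain, with $\dot W$ in place of $W$. Marked
cochains form a bimodule over cochains, with $f\omega=m(f\otimes\omega)\Delta_l$ and
$\omega f=m(\omega\otimes f)\Delta_r$. Formulas \eqref{eq:conv} and \eqref{eq:D} define $\delta$ and
$D$ on them, and both satisfy the Leibniz rule. Every cochain $f$ gives a marked cochain
$\partial f=f\circ\pi$ of the same degree.

A \emph{trace} on $\cD$ is a family of functionals $\tr\colon\cD(U,U)\to\K$ of a common degree, such
that $\tr(dp)=0$ and $\tr(pq)=(-1)^{|p||q|}\tr(qp)$. Given a trace, a chain $\sigma\in\CC_*(\cA)$ and
a marked cochain $\omega$ from a functor to itself, put
\[
\int_\sigma\omega=\tr\big(\omega(\natural\sigma)\big).
\]

\begin{lem}\label{lem:calculus}
The following hold whenever the products and integrals are defined.
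\begin{enumerate}
\item[(a)] $\partial(fg)=\partial f\,g+f\,\partial g$.
\item[(b)] $D\partial\theta_F=0$, and
$\partial Dg=D\partial g+\partial\theta_G\,g-(-1)^{|g|}g\,\partial\theta_F$ for $g\colon F\to G$.
\item[(c)] $\int_\sigma f\omega=(-1)^{|f||\omega|}\int_\sigma\omega f$.
\item[(d)] $\int_\sigma D\omega=-(-1)^{|\omega|}\int_{b\sigma}\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The identities \eqref{eq:pi} give $\partial\delta=\delta\partial$ and (a). For (b), apply $\partial$ to
$\delta\theta_F+\theta_F\theta_F=0$ and to \eqref{eq:D}. Part (c) follows from the second identity in
\eqref{eq:natural} and the symmetry of $\tr$. By (c), $\int_\sigma D\omega=\int_\sigma\delta\omega$, so
(d) follows from $\tr\circ\,d=0$ and the first identity in \eqref{eq:natural}.
\end{proof}

\subsection{A cocycle on the functor category}

For the dg category $\Fun(\cA,\cD)$ we use the classical signs on Hochschild chains. A chain
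$x=f_0\otimes\cdots\otimes f_r$ of length $r$ has degree $|x|=\sum|f_i|-r$, and its differential is
\begin{multline*}
\sfb x=(-1)^rDx+\sum_{i=0}^{r-1}(-1)^i f_0\otimes\cdots\otimes f_if_{i+1}\otimes\cdots\otimes f_r\\
+(-1)^{r+|f_r|(|f_0|+\cdots+|f_{r-1}|)}f_rf_0\otimes f_1\otimes\cdots\otimes f_{r-1}.
\end{multline*}
Here $D$ acts on the tensor by the Leibniz rule, and only the first term is present when $r=0$.
Given a trace on $\cD$ and $\sigma\in\CC_*(\cA)$, define a functional on these chains by
\begin{equation}\label{eq:res}
\boxed{\ \res_\sigma(f)=\int_\sigma\partial\theta_F\,f\quad(f\colon F\to F),
\qquad \res_\sigma(f\otimes g)=-\int_\sigma f\,\partial g,\ }
\end{equation}
and by $\res_\sigma=0$ in lengths $r\ge2$.

\begin{prop}\label{prop:cocycle}
We have $\res_\sigma(\sfb x)=(-1)^{|x|+1}\res_{b\sigma}(x)$. In particular, if $\sigma$ is a cycle,
then $\res_\sigma$ is a cocycle whose class depends only on the class of $\sigma$.
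\end{prop}

\begin{proof}
Write $\int$ for $\int_\sigma$. The labels (a)--(d) refer to Lemma \ref{lem:calculus}.

For $x=f$, part (b) gives $\res_\sigma(Df)=\int\partial\theta_F\,Df=-\int D(\partial\theta_F\,f)$. Now
apply (d).

For $x=f\otimes g$, with $g\colon F\to G$ and $f\colon G\to F$, we have
\[
\res_\sigma(\sfb x)=\int\partial\theta_F\,fg-(-1)^{|f||g|}\int\partial\theta_G\,gf
+\int\Big(Df\,\partial g+(-1)^{|f|}f\,\partial Dg\Big).
\]
By (b), the last integral equals
\[
\int D(f\,\partial g)+(-1)^{|f|}\int f\,\partial\theta_G\,g-(-1)^{|f|+|g|}\int fg\,\partial\theta_F .
\]
By (c), the two terms here that contain $\partial\theta$ cancel the two such terms above. Thus
$\res_\sigma(\sfb x)=\int D(f\,\partial g)$, and (d) applies again.

For $x=f\otimes g\otimes h$, parts (a) and (c) give
\[
\res_\sigma(\sfb x)=-\int\Big(fg\,\partial h-f\,\partial(gh)+(-1)^{|h|(|f|+|g|)}hf\,\partial g\Big)=0 .
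\]
For longer chains both sides vanish by definition.
\end{proof}

\subsection{Smooth Calabi--Yau structures}

For a bimodule $P$, the Hochschild complexes $\CC^*(\cA,P)$ and $\CC_*(\cA,P)$ compute the derived Hom
from the diagonal bimodule $\cA_\Delta$ to $P$ and the derived tensor product of $\cA_\Delta$ with
$P$. A cycle $\sigma\in\CC_{-n}(\cA)$ gives the cap product
\begin{equation}\label{eq:cap}
-\cap\sigma\colon\CC^*(\cA,P)\to\CC_{*-n}(\cA,P),
\end{equation}
which is $f\mapsto(\id\otimes f)(\sigma)$ in the derived category. On chains, $f\cap\sigma$ is the
signed sum of the terms $\mu_P(v,f(u),v')\otimes w$, over all factorizations $vuv'w$ of the words in
$\natural\sigma$ with the mark in $v$.

On the free bimodules $\cA(X,-)\otimes\cA(-,Y)$, the cap product is the map
$\cA^!\to\cA_\Delta[-n]$ that $\sigma$ induces on the inverse dualizing bimodule. Recall that $\cA$ is
\emph{smooth} if $\cA_\Delta$ is perfect, and that $\sigma$ is then a \emph{weak smooth Calabi--Yau
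structure} of dimension $n$ if this map is a quasi-isomorphism. A \emph{strong} structure is a lift of
$\sigma$ to a negative cyclic cycle. Reversing words shows that $\cA$ and $\cA^{op}$ carry the same
Calabi--Yau structures, smooth or proper, weak or strong.

\begin{lem}\label{lem:vdb}
If $\sigma$ is a weak smooth Calabi--Yau structure, then \eqref{eq:cap} is a quasi-isomorphism for
every bimodule $P$.
\end{lem}

\begin{proof}
Both sides are exact functors of $P$ on the derived category of bimodules. Both preserve direct sums,
the left side because $\cA_\Delta$ is perfect. So the bimodules for which \eqref{eq:cap} is a
quasi-isomorphism form a localizing subcategory. By hypothesis it contains the free bimodules, and
these generate.
\end{proof}

\section{The punctured neighborhood of infinity}\label{sec:infinity}

Throughout this section $\cA=\cC^{op}$, and $\sigma\in\CC_{-n}(\cA)$ is a weak smooth Calabi--Yau
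structure. The modules $\cY_X$ are the right Yoneda modules of $\cC$.

\subsection{The Calkin trace}

For complexes $U,V$, let $\Fin(U,V)=V\otimes U^\vee\subset\Ch(U,V)$ be the dg ideal of maps of finite
rank. The supertrace $\str\colon\Fin(U,U)\to\K$ is a chain map, and
$\str(\phi\alpha)=(-1)^{|\phi||\alpha|}\str(\alpha\phi)$ whenever $\phi$ has finite rank.

Let $\e$ be a graded central variable of degree $-1$ with $\e^2=0$ and $d\e=1$. We take $\Calk$ to be
the dg category whose objects are complexes and whose morphisms are
\[
\Calk(U,V)=\Ch(U,V)\oplus\e\,\Fin(U,V),\qquad d(\alpha+\e\phi)=d\alpha+\phi-\e\,d\phi .
\]
This is the mapping cone model used in \cite{Gao}. It surjects onto $\Ch(U,V)/\Fin(U,V)$ with acyclic
kernel, so it represents the dg quotient of complexes by perfect complexes
\cite[Proposition 2.1]{Efimov}. The two properties of $\str$ say that
\[
\tr(\alpha+\e\phi)=\str(\phi)
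\]
is a trace on $\Calk$. It is supported in degree $-1$ and vanishes on $\Ch\subset\Calk$.

\subsection{The residue}

Put $\hM=\Fun(\cA,\Calk)$. It contains $\cM$, and $\cinf$ is its full subcategory on the objects
isomorphic in $H^0\hM$ to some $\cY_X$.

\begin{defn}
The \emph{residue} $\res$ is the functional $\res_\sigma$ of \eqref{eq:res} for the Calkin trace,
restricted to $\CC_*(\cinf)$.
\end{defn}

The words in $\natural\sigma$ have degree $-n-1$, so $\res$ is supported in degree $n-1$. By
Proposition \ref{prop:cocycle} it is a chain map $\CC_*(\cinf)\to\K[1-n]$. Evaluating it on
$\sfb(x\otimes y)$ for cocycles $x,y$ shows that
\[
\langle x,y\rangle=\res(xy)
\]
is graded symmetric on cohomology.

\begin{rem}\label{rem:compare}
The residue in \cite[\S3.3]{Gao} is assembled from a pairing $\pi_\infty(x,y)$. That pairing caps the
external product of $x$ and $y$ with $\sigma$, discards tensors of positive length, and applies
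$p\otimes q\mapsto\tr(pq)$. The surviving terms are $\tr\big(\theta(v)x(w')y(w'')\big)$, with the mark
in $v$. Hence $\pi_\infty(x,y)=\res(xy)$, up to sign conventions.

In \cite[Lemma 3.16]{Gao} this pairing is taken to be symmetric on the chain level. In general it is
symmetric only up to homotopy. For example, let $\cC=\K[z,z^{-1}]$ and
$\sigma=\underline{z^{-1}}\,z$, so that $\res(x)=\pm\tr(z^{-1}x(z))$. Let $\alpha$ and $\phi$ be the
operators with $\alpha(1)=1$ and $\phi(z^{-1})=1$ that kill all other monomials. Let $x$ take the
value $\alpha$ on the empty word, let $y$ take the value $\e\phi$ on the word $z$, and let each vanish
on all other words in the monomials. Then $yx=0$, whereas $\res(xy)=\pm1$. The second term of
\eqref{eq:res} is the required homotopy, and ``the residue'' in Theorem \ref{thm:main} includes it.
\end{rem}

\subsection{Nondegeneracy}

In this subsection $M$ and $N$ are Yoneda modules, and $\pm$ is a sign that depends only on degrees.
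Let $\cI(M,N)\subset\cM(M,N)$ consist of the cochains with values in $\Fin$. This is a dg ideal, and
\[
\hM(M,N)=\cM(M,N)\oplus\e\,\cI(M,N),\qquad D(a+\e f)=Da+f-\e\,Df .
\]
So there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to H^i\cI(M,N)\xrightarrow{\ \iota\ }H^i\cM(M,N)\xrightarrow{\ j\ }H^i\hM(M,N)
\xrightarrow{\ p\ }H^{i+1}\cI(M,N)\xrightarrow{\ \iota\ }\cdots,
\end{equation}
where $\iota$ and $j$ come from the inclusions and $p[a+\e f]=[f]$.

For $f\in\cI(N,N)$ put
\[
t(f)=\res(\e f)=-\str\big((\partial\theta_N\,f)(\natural\sigma)\big).
\]
Since $\tr$ vanishes on $\Ch$, the residue vanishes on all chains with entries in $\cM$. Applying
$\res$ to $D(\e f)=f-\e\,Df$ therefore shows that $t$ is a chain map. If $f\in\cI(M,N)$ and
$a\in\cM(N,M)$ are cocycles, then
$\sfb(\e f\otimes a)=\e\big(fa-(-1)^{|f||a|}af\big)-f\otimes a$, and hence
\begin{equation}\label{eq:tsym}
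t(fa)=(-1)^{|f||a|}\,t(af).
\end{equation}
Finally, the definitions give
\begin{equation}\label{eq:adjoint}
\langle x,j(a)\rangle=t\big(p(x)\,a\big)\qquad\text{for }x\in H^*\hM(M,N),\ a\in H^*\cM(N,M).
\end{equation}

\begin{lem}\label{lem:duality}
The map $H^i\cI(M,N)\to\big(H^{n-i}\cM(N,M)\big)^\vee$ that sends $f$ to $a\mapsto t(fa)$ is bijective.
\end{lem}

\begin{proof}
Let $P$ be the bimodule $N\otimes M^\vee$ of finite-rank maps from $M$ to $N$. By the definitions of
the Hochschild complexes, $\CC^*(\cA,P)=\cI(M,N)$ and $\CC_*(\cA,P)=M^\vee\otimes_\cA N$. Consider the
evaluation chain map
\[
\kappa\colon M^\vee\otimes_\cA N\to\cM(N,M)^\vee,\qquad
\kappa(\phi\otimes w)(a)=(-1)^{|w||a|}\str\big(\phi\,a(w)\big),
\]
where $\phi\in P$ and $w$ is a word. Write $N=\cY_Y$. The composite of $\kappa$ with the second map in
\eqref{eq:yoneda}, for $Q=M^\vee$, is up to sign the transpose of the first map in \eqref{eq:yoneda}.
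Thus $\kappa$ is a quasi-isomorphism.

The structure maps of $P$ are given by composing with $\theta_N$ on the left or with $\theta_M$ on the
right, and none has inputs on both sides. In the formula for \eqref{eq:cap} the word $v$ is nonempty,
so only terms with $v'$ empty survive. This gives
$f\cap\sigma=\pm\big((\partial\theta_N\,f)\otimes\id\big)\Delta_r\natural\sigma$, and therefore
\[
\kappa(f\cap\sigma)(a)=\pm\str\big((\partial\theta_N\,fa)(\natural\sigma)\big)=\pm t(fa).
\]
Up to sign, the map in the statement is thus induced by $\kappa\circ(-\cap\sigma)$. This is a
quasi-isomorphism by Lemma \ref{lem:vdb}.
\end{proof}

\begin{prop}\label{prop:nondeg}
If $x\in H^i\hM(M,N)$ satisfies $\langle x,y\rangle=0$ for all $y\in H^{n-1-i}\hM(N,M)$, then $x=0$.
\end{prop}

\begin{proof}
First let $y$ range over the image of $j$. By \eqref{eq:adjoint} and Lemma \ref{lem:duality}, we get
$p(x)=0$. Hence $x=j(a)$ for some $a\in H^i\cM(M,N)$.

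By symmetry and \eqref{eq:adjoint}, we now have $t\big(p(y)\,a\big)=0$ for all $y$. So the functional
$f\mapsto t(fa)$ on $H^{n-i}\cI(N,M)$ vanishes on $\operatorname{im}p=\ker\iota$. It therefore has the
form $\lambda\circ\iota$ for some functional $\lambda$ on $H^{n-i}\cM(N,M)$. By Lemma
\ref{lem:duality} there is $g\in H^i\cI(M,N)$ with $\lambda=t(g\,\cdot\,)$. Using \eqref{eq:tsym}, we
obtain
\[
t(fa)=t\big(g\,\iota(f)\big)=(-1)^{i(n-i)}\,t\big(f\,\iota(g)\big)
\qquad\text{for all }f\in H^{n-i}\cI(N,M).
\]
By Lemma \ref{lem:duality} with $M$ and $N$ exchanged, the functionals $t(f\,\cdot\,)$ are all the
functionals on $H^i\cM(M,N)$. Hence $a=\pm\iota(g)$, and $x=\pm j\iota(g)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The residue is a chain map by Proposition \ref{prop:cocycle}. For a pair of Yoneda modules, its pairing
has zero left kernel by Proposition \ref{prop:nondeg}, and zero right kernel by symmetry. Since $\res$
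is a trace on cohomology, the pairing is preserved when objects are replaced by isomorphic ones. It is
therefore nondegenerate on all of $\cinf$.
\end{proof}

\subsection{The cyclic lift}

Let $\cA^+$ be obtained from $\cA$ by adjoining strict units, which give letters $\one$ of degree $-1$.
As in \cite[\S3]{Gan23}, negative cyclic homology is computed by the non-unital Hochschild complex.
This is the Hochschild complex of $\cA^+$ modulo words containing an unmarked $\one$, with the
one-letter chains $\underline{\one}$ omitted. It contains $\CC_*(\cA)$ as a quasi-isomorphic
subcomplex, and its Connes operator is $B\tau=\underline{\one}\,(\pi\natural\tau)$. After changing it
by a boundary, a lift of $\sigma$ is a sequence of chains $\sigma_i$ of degree $-n-2i$ with
\begin{equation}\label{eq:lift}
\sigma_0=\sigma,\qquad b\sigma_i+B\sigma_{i-1}=0\quad(i\ge1).
\end{equation}
For the strictly unital dg category $\cinf$ we use normalized Hochschild chains. There the Connes
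operator $\sfB$ raises the length by one, and $\sfB f=\id\otimes f$ in length zero.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Extend each $\theta_F$ to $\cA^+$ by $\theta_F(\one)=\id$ and by zero on longer words containing
$\one$. Extend each morphism by zero on all words containing $\one$. This standard extension makes
$\hM$ a dg subcategory of $\Fun(\cA^+,\Calk)$. So $\res_\tau$ is defined, and Proposition
\ref{prop:cocycle} holds, for every $\tau\in\CC_*(\cA^+)$.

If $\tau$ contains an unmarked $\one$, then $\res_\tau=0$. Indeed, in \eqref{eq:res} that letter is
fed either to a morphism, or to $\theta_F$ together with the marked letter. Also
$\res_\tau(f\otimes\id)=0$, since $\partial\,\id=0$. Hence $\res_\tau(x)$ is well defined for $\tau$ in
the non-unital complex and $x$ in the normalized complex. We claim that
\begin{equation}\label{eq:B}
\res_\tau(\sfB x)=(-1)^{|x|+1}\res_{B\tau}(x).
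\end{equation}

Put $w=\pi\natural\tau$, so that $B\tau=\underline{\one}\,w$. For $x=f$, the left side is
$-\int_\tau\partial f=-\tr f(w)$. In $\res_{B\tau}(f)$ the argument of $\theta_F$ contains $\one$, so
it must be $\one$ alone. Thus $\res_{B\tau}(f)=(-1)^{|f|}\tr f(w)$, as required. For $x=f\otimes g$,
the left side vanishes because $\sfB x$ has length two, and the right side vanishes because $g$ is
evaluated on words containing $\one$. For longer chains both sides vanish by definition. This proves
\eqref{eq:B}.

The homotopy orbit complex consists of finite sums $\sum_{i\ge0}x_iu^{-i}$, where $|u|=2$. Its
differential is $\sfb+u\sfB$, with positive powers of $u$ set to zero. Define
\[
\widetilde{\res}\Big(\sum_i x_iu^{-i}\Big)=\sum_i\res_{\sigma_i}(x_i).
\]
This functional is supported in degree $n-1$ and extends $\res$. With $\sigma_{-1}=0$, Proposition
\ref{prop:cocycle}, \eqref{eq:B} and \eqref{eq:lift} give
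\[
\widetilde{\res}\big((\sfb+u\sfB)(xu^{-i})\big)=(-1)^{|x|+1}\res_{b\sigma_i+B\sigma_{i-1}}(x)=0 .
\]
So $\widetilde{\res}$ is a chain map, and by Theorem \ref{thm:main} it is a strong proper Calabi--Yau
structure.
\end{proof}

\section{Singularity categories and Rabinowitz Fukaya categories}\label{sec:applications}

An $A_\infty$-functor induces a map of Hochschild complexes that is compatible with the circle actions
and with the inclusions of endomorphism complexes. Weak and strong proper Calabi--Yau structures
therefore pull back along cohomologically fully faithful functors.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
Let $\cC$ be the dg category of bounded coherent complexes on $X$. Since the field is perfect, $\cC$ is
smooth \cite[Theorem 6.3]{Lunts}. A trivialization of the canonical bundle gives it a strong smooth
Calabi--Yau structure of dimension $n$ \cite[Proposition 5.12]{BD}. Since $X$ is proper, there is a
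quasi-equivalence $\cD^b_{sg}(X)^{op}\to\cinf$ \cite[Theorem 9.2]{Efimov}. Pull back the structure given
by Theorems \ref{thm:main} and \ref{thm:strong}, and pass to the opposite category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rw}]
For nondegenerate $X$, the wrapped Fukaya category $\cW(X)$ is smooth \cite{Gan13} and has a strong
smooth Calabi--Yau structure of dimension $n$ \cite[Theorem 3]{Gan23}. By \cite[Theorem 1.1]{GGV} there
is a cohomologically fully faithful $A_\infty$-functor $\Phi\colon\RW(X)\to\widehat{\cW(X)}_\infty$,
which sends each Lagrangian to its Yoneda module. By Theorems \ref{thm:main} and \ref{thm:strong},
$\res\circ\Phi_*$ is a weak proper Calabi--Yau structure of dimension $n-1$, and the pullback of
$\widetilde{\res}$ is a strong lift of it.
\end{proof}

\begin{thebibliography}{Gan23}

\bibitem[Ami]{Amiot} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers
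with potential}, Ann. Inst. Fourier \textbf{59} (2009), 2525--2590.

\bibitem[BJK]{BJK} H.~Bae, W.~Jeong and J.~Kim, \emph{Calabi--Yau structures on Rabinowitz Fukaya
categories}, J. Topol. \textbf{17} (2024).

\bibitem[BD]{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures}, Compos. Math.
\textbf{155} (2019), 372--412.

\bibitem[Efi]{Efimov} A.~I.~Efimov, \emph{Categorical formal punctured neighborhood of infinity, I},
arXiv:1711.00756.

\bibitem[Gan13]{Gan13} S.~Ganatra, \emph{Symplectic cohomology and duality for the wrapped Fukaya
category}, arXiv:1304.7312.

\bibitem[Gan23]{Gan23} S.~Ganatra, \emph{Cyclic homology, $S^1$-equivariant Floer cohomology, and
Calabi--Yau structures}, Geom. Topol. \textbf{27} (2023). Numbering as in arXiv:1912.13510.

\bibitem[GGV]{GGV} S.~Ganatra, Y.~Gao and S.~Venkatesh, \emph{Rabinowitz Fukaya categories and the
categorical formal punctured neighborhood of infinity}, arXiv:2212.14863.

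\bibitem[Gao]{Gao} Y.~Gao, \emph{Abstract categorical residues and Calabi--Yau structures},
arXiv:2412.05927. References are to the version of December 2024.

\bibitem[GG]{GG} Y.~Gao and Z.~Gao, \emph{Koszul duality for boundary categories}, arXiv:2611.02080.

\bibitem[HL]{HL} N.~Hanihara and J.~Liu, \emph{Calabi--Yau structures on derived and singularity
categories of symmetric orders}, arXiv:2512.03836.

\bibitem[KL]{KL} B.~Keller and J.~Liu, \emph{Calabi--Yau structures on Drinfeld quotients and Amiot's
conjecture}, arXiv:2302.03681.

\bibitem[Lun]{Lunts} V.~A.~Lunts, \emph{Categorical resolution of singularities}, J. Algebra
\textbf{323} (2010), 2977--3003.

\bibitem[Orl]{Orlov} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in
Landau--Ginzburg models}, Proc. Steklov Inst. Math. \textbf{246} (2004), 227--248.

\bibitem[Qui]{Quillen} D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES
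\textbf{68} (1988), 139--174.

\bibitem[Sei]{Seidel} P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, European
Mathematical Society, Z\"urich, 2008.

\bibitem[Tat]{Tate} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup.
(4) \textbf{1} (1968), 149--159.

\bibitem[VdB]{VdB} M.~Van den Bergh, \emph{A relation between Hochschild homology and cohomology for
Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1345--1348.

\end{thebibliography}

\end{document}
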